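# Fulde-Ferrell Pairs and Efimov Trimers in Three-component Fermi Gases with Spin-Orbit Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermions with Raman-induced spin-orbit coupling (SOC) in three dimensions, where a third species is attracted to one of the two spin states. Numerical work has found Fulde-Ferrell (FF) pairs with finite momentum in this system, and no stable trimers. We solve the two-body problem in closed form and prove that the ground-state dimer has a unique, nonzero momentum for all parameters at which it is bound. At mean-field level, every gapped superfluid ground state obeys the same momentum bounds throughout the BEC-BCS crossover. The mechanism that displaces the pairs also alters the scale-invariant three-body problem. For every mass ratio from 6.6 to 13.6 we give an explicit window of Raman couplings with infinitely many stable trimers at the dimer threshold. A $^6$Li-$^{40}$K-$^{40}$K mixture therefore has an Efimov effect in free space, at less than half the usual critical mass ratio and with no three-body parameter.

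*Introduction.*— Raman dressing ties the spin of an atom to one component of its momentum [1], and can give bound pairs a finite center-of-mass (CoM) momentum [2]. Zhou, Cui and Yi [3] identified a mechanism for this that needs no asymmetry of the dispersion: a third species interacts with only one of the dressed spin states. Solving the two-body and mean-field equations numerically, they obtained FF dimers and FF superfluids. They also reported that trimers are always metastable. Later studies treated the dependence on the interaction [4] and two-dimensional versions [5]; see Ref. [6] for a review. To our knowledge, no general proof of the finite pair momentum has been given.

The absence of trimers appears natural. Two identical fermions and a third atom show the Efimov effect only above the mass ratio $\eta_E\simeq13.607$ [7], and universal trimers only above 8.17 [8]. Both values exceed the K-Li ratio. Isotropic SOC on the light atom favors universal trimers but was found to leave $\eta_E$ unchanged [9], and Rashba SOC produces Borromean trimers [10]. An Efimov effect in K-Li mixtures has been predicted when K is confined to a plane or a line [11]. Raising the effective mass with a lattice has also been proposed [12].

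In this work, we establish the finite-momentum pairing of Ref. [3] analytically, and show that the FF dimer is not always the few-body ground state. The pairing mechanism makes the effective inverse scattering length linear in the pair momentum. Momentum-dependent scattering lengths are known from optically controlled resonances [13]. Here the linear term survives at long distances and, together with the enhanced mass of the dressed atoms, produces an Efimov effect far below $\eta_E$. Complete derivations are given in the Supplementary material.

*Model.*— The dressed atoms have the Hamiltonian
$$H_a(\mathbf k)=\frac{k^2}{2m_a}+\alpha k_x\sigma_z+h\sigma_x,\qquad \alpha,h>0, \tag{1}$$
with $\hbar=1$. Spinless fermions of mass $m_b$ interact with the spin-up state through a contact potential with scattering length $a_s$. As in Ref. [3], we define $\eta=m_a/m_b$, $k_0=2m_a\alpha$ and $E_0=2m_a\alpha^2$. We also set
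$$\nu=\frac{\eta}{1+\eta},\qquad z=\frac{2h}{E_0},\qquad \zeta=\sqrt{1-z^2}\quad(z\le1).$$
Our units are $\alpha=2m_am_b/(m_a+m_b)=1$, so that $1/2m_a=1-\nu$, $1/2m_b=\nu$ and $k_0=E_0=1+\eta$.

The helicity branches are $\xi_\pm(\mathbf k)=(1-\nu)k^2\pm\sqrt{h^2+k_x^2}$, and we denote their positive spin-up amplitudes by $\beta^\pm_{\mathbf k}$. For $z\ge1$ the band minimum is $E_{th}=-h$, at $\mathbf k=0$. For $z<1$ it is $E_{th}=-E_0(1+z^2)/4$, at $\pm\mathbf K$ with $\mathbf K=(-k_0\zeta/2,0,0)$. At $\mathbf K$ the mass along $x$ is $m_a/\zeta^2$, and $(\beta^-_{\mathbf K})^2=(1+\zeta)/2$.

*Two-body states.*— A dimer with CoM momentum $\mathbf Q$ and energy $E$ satisfies $F(\mathbf Q,E)=1/a_s$, where
$$F=\int\frac{d^3p}{2\pi^2}\Big[\frac1{p^2}-\langle\uparrow|\frac{1}{p^2+\varepsilon+(p_x+q)\sigma_z+h\sigma_x}|\uparrow\rangle\Big]. \tag{2}$$
Here $q=\nu Q_x$, $\varepsilon=\nu(1-\nu)Q^2-E$, and a spherical cutoff is taken to infinity. Below the continuum, the integral is algebraic:
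$$F=\frac s2+\frac qs,\qquad \varepsilon=\frac{s^2+1}{4}+\frac{q^2}{s^2}+\frac{h^2}{s^2+1}, \tag{3}$$
where $s$ is the largest positive root of the second equation. This formula leads to our first result.

**Result I.** *For all $\eta,\alpha,h>0$ there is a finite $a_c>0$ such that a dimer below $E_{th}$ exists exactly when $1/a_s>1/a_c$. Its ground-state momentum is unique, depends analytically on the parameters, and satisfies*
$$Q_y=Q_z=0,\qquad -k_0/2<Q_x<0. \tag{4}$$
*Explicitly, with $\gamma=1/a_s$, we have $\nu Q_x=s(\gamma-s/2)$, where $s$ is the largest real root of*
$$\Phi(s)\equiv\Big[1-\frac{s(s-2\gamma)}{\eta}\Big]\Big(1-\frac\gamma s\Big)(s^2+1)^2=2h^2. \tag{5}$$

The way in which the dimer appears changes at two Raman couplings,
$$z_-^2=\frac{2}{1+\sqrt{1+4\nu^2}},\qquad z_+=\frac{1+4\nu+\sqrt{1-8\nu+32\nu^2}}{2}. \tag{6}$$
For $z_-<z<z_+$ it appears with finite size, at a momentum away from the band minimum. Outside this interval it emerges continuously from the band minimum, at
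$$\frac1{k_0a_c}=\begin{cases}\frac12\sqrt{\nu(1-\nu)}\,(1-\zeta), & z\le z_-,\\[2pt] \frac12\sqrt{(1-\nu)(z-1+\nu)}, & z\ge z_+.\end{cases} \tag{7}$$

*Three-body states.*— We now take two dressed atoms and one $b$ atom, with $z\le z_-$ and total momentum $2\mathbf K$. Bound states solve the Skorniakov–Ter-Martirosian (STM) equation [14] $L(E)f=0$, where
$$(Lf)_\lambda(\mathbf k)=\Big[F\big(2\mathbf K-\mathbf k,E-\xi_\lambda(\mathbf k)\big)-\frac1{a_s}\Big]f_\lambda(\mathbf k)+\sum_{\lambda'}\int\frac{d^3k'}{2\pi^2}\,\frac{\beta^\lambda_{\mathbf k}\beta^{\lambda'}_{\mathbf k'}f_{\lambda'}(\mathbf k')}{\xi_\lambda(\mathbf k)+\xi_{\lambda'}(\mathbf k')+\nu(2\mathbf K-\mathbf k-\mathbf k')^2-E}. \tag{8}$$
As in Ref. [15], we require $\int(1+k)|f|^2d^3k<\infty$. For $\eta<\eta_E$ this defines a model that is bounded below and has no three-body parameter.

At $a_s=a_c$ the continuum starts at $2E_{th}$. Close to this energy, we restrict $f$ to the lower branch near $\mathbf K$ and rescale $\mathbf k-\mathbf K$ to a variable $\mathbf y$. The quadratic form of $L$ then tends to a positive multiple of
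$$T[f]=\int d^3y\,D(\mathbf y)f(\mathbf y)^2+\iint\frac{d^3y\,d^3y'}{2\pi^2}\frac{f(\mathbf y)f(\mathbf y')}{y^2+y'^2+2\,\mathbf y\cdot N\mathbf y'}, \tag{9}$$
where $N=\mathrm{diag}(\nu_x,\nu,\nu)$ and
$$D(\mathbf y)=\sqrt{y^2-|N\mathbf y|^2}-t\,y_x,\qquad \nu_x=\frac{\eta}{\eta+\zeta^2},\qquad t=\sqrt\eta\Big[\frac{2}{(1+\eta)(1+\zeta)}-\frac{\zeta}{\eta+\zeta^2}\Big]. \tag{10}$$

At $h=0$ we have $\nu_x=\nu$ and $t=0$, and Eq. (9) is the usual problem with threshold $\eta_E$. For $h>0$ two things change. The inequality $\nu_x>\nu$ reflects the heavier mass along $x$. The tilt $t$ is the FF mechanism: the strength of the pair interaction depends linearly on the pair momentum. Since $ty_x$ scales in the same way as the square root, it persists at arbitrarily low energy. It couples the attractive odd partial waves to the even ones.

**Result II.** *Let $6.6\le\eta<\eta_E$, $0.8\le z\le z_-$ and $a_s=a_c$. There are infinitely many trimers below $2E_{th}$. For small $\delta>0$, at least $c\ln(E_0/\delta)$ of them lie below $2E_{th}-\delta$, with $c>0$. Any fixed number of trimers stay below all breakup thresholds in an open interval of $1/a_s$ around $1/a_c$.*

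The window in $z$ is nonempty for all these mass ratios, because $z_->0.8$ whenever $\eta<15$. For $\eta=40/6$ it includes
$$0.4\le h/E_0\le0.407,$$
and at $h=0.4E_0$ the resonance lies at $(k_0a_c)^{-1}=\sqrt{60}/115\simeq0.067$. For $1/a_s$ slightly below $1/a_c$ the trimers are Borromean. Slightly above, they lie below the energy of an FF dimer plus a free atom. The metastability of trimers reported in Ref. [3] thus fails in this region.

*Many-body pairing.*— We finally turn to the zero-temperature mean-field potential $\Omega(\mathbf Q,\Delta)$ of Ref. [3], at chemical potentials $\mu_a$ and $\mu_b$. We call a state gapped if none of its quasiparticle energies vanishes.

**Result III.** *For all $\eta,\alpha,h>0$ and all $a_s,\mu_a,\mu_b$, every gapped global minimum of $\Omega$ with $\Delta\ne0$ satisfies Eq. (4). Its momentum is locked to the spin polarization:*
$$Q_x=-\frac{k_0}{2}\,\frac{n_\uparrow-n_\downarrow}{n_\uparrow+n_\downarrow}. \tag{11}$$

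No expansion in density, interaction or SOC strength is involved. A gapped superfluid ground state is therefore always of FF type. The positive pair momenta discussed in Refs. [3,6] can occur in a mean-field ground state only together with gapless quasiparticles.

*Summary.*— We have solved the dimer problem of the three-component mixture exactly, and proved that both the dimer and the gapped mean-field superfluid carry a momentum between $-k_0/2$ and $0$. We have also shown that Raman SOC brings the Efimov effect down to the K-Li mass ratio without confinement. The bound 6.6 is sufficient, and we do not claim that it is optimal. We have not determined the trimer energies, finite-range corrections, or the effect of trimers on the polaron-molecule transition.

## Supplementary material

### A. Closed form of the two-body function

We differentiate Eq. (2) and integrate over the transverse momenta:
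$$\partial_\varepsilon F=\int\frac{dp}{2\pi}\frac{p^2+\varepsilon-p-q}{\Pi(p)},\qquad \Pi=(p^2+\varepsilon)^2-(p+q)^2-h^2 .$$
Below the continuum, $\Pi>0$ on the real axis. It has no cubic term, so
$$\Pi=[(p-x_0)^2+y_1^2][(p+x_0)^2+y_2^2],\qquad y_1,y_2>0 .$$
Let $s=y_1+y_2$, $d=y_1-y_2$ and $J=x_0^2+y_1y_2$. Matching coefficients gives
$$J=\tfrac12(s^2+1)-\varepsilon,\qquad x_0sd=-q,\qquad J^2+x_0^2d^2=\varepsilon^2-q^2-h^2 .$$
Eliminating $J$ and $x_0d$ yields the second of Eqs. (3), which we write as $\varepsilon=\varepsilon(s)$.

The moments of the product of two Lorentzians are
$$\int\frac{(1,\;p,\;p^2)}{\Pi}\,dp=I\,\Big(1,\;\frac q{s^2},\;J\Big),\qquad I=\frac{\pi s}{y_1y_2(s^2+4x_0^2)} .$$
Hence $\partial_\varepsilon F=(I/2\pi)(s^2+1)(1/2-q/s^2)$. Using $4x_0^2-d^2=s^2+2-4\varepsilon$, we also find
$$4y_1y_2(s^2+4x_0^2)=s^4+s^2(s^2+2-4\varepsilon)-\frac{4q^2}{s^2}=2s(s^2+1)\,\varepsilon'(s).$$
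Thus $\varepsilon'(s)=2\pi/[I(s^2+1)]>0$. Since $\varepsilon$ is strictly convex in $u=s^2$, this selects the largest root.

It follows that $dF/ds=1/2-q/s^2$. As $\varepsilon\to\infty$, both Eq. (2) and $s/2+q/s$ equal $\sqrt\varepsilon+O(\varepsilon^{-1/2})$. The integration constant therefore vanishes, which proves Eq. (3).

### B. Dimer ground state and threshold

Transverse motion only adds $\nu(1-\nu)Q_\perp^2$ to the energy, so we set $Q_\perp=0$. Define
$$\Theta(u)=\frac{u+1}4+\frac{h^2}{u+1},\qquad u_*=s_*^2=\max(\eta,\,2h-1).$$
Then $E_{th}=-\Theta(u_*)$, and Eq. (3) gives
$$E=q^2(1/\eta-1/u)-\Theta(u). \tag{S1}$$
If $E<E_{th}$, then $\varepsilon=q^2/\eta-E>\varepsilon(s_*)$. By convexity, the largest root is then the only root with $s>s_*$.

Substituting $q=s(\gamma-s/2)$, we see that dimers below $E_{th}$ correspond exactly to the points $s>s_*$ at which
$$E(s)=(s^2/\eta-1)(\gamma-s/2)^2-\Theta(s^2)<E_{th}.$$
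This inequality reads $|\gamma-s/2|<w(s)$, where
$$w^2=\frac\eta4\times\begin{cases}1-z^2(\eta+1)/(u+1), & z\le1,\\ (u-u_*)^2/[(u+1)(u-\eta)], & z\ge1.\end{cases}$$
In both cases $w<\sqrt\eta/2\le s/2$. If $\gamma>s_*/2$, the choice $s=2\gamma$ satisfies the inequality. Otherwise only its lower side matters. A dimer therefore exists exactly when
$$\gamma>\frac1{a_c}=\min_{s\ge s_*}\Big[\frac s2-w(s)\Big]>0. \tag{S2}$$

*Location of the minimum.* Assume (S2). Since $E(s_*)\ge E_{th}$ and $E(\infty)=\infty$, the minimum of $E(s)$ is interior. The derivative has two useful forms:
$$E'(s)=\Big(\frac{s^2}\eta-1\Big)\frac qs\Big(\frac{2q}{s^2}-1\Big)-\varepsilon'(s)=\frac{s\,[2h^2-\Phi(s)]}{(s^2+1)^2},$$
where $\varepsilon'$ is taken at fixed $q$. A dimer has $|q|/s<w<s/2$, so the first form is negative if $q\ge0$. The minimum therefore has $q<0$, that is, $s>2\gamma$. The second form then requires the first factor of $\Phi$, which equals $1+2q/\eta$, to be positive. This proves Eq. (4).

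*Uniqueness.* For $s>\max(s_*,2\gamma)$, the set where $\Phi>0$ is an interval. On it, the first factor of $\Phi$ lies in $(0,1)$ and $\ln(1-\gamma/s)$ is concave. Using $u>\eta$ and $4u(1-u)\le1$, we obtain
$$(\ln\Phi)''\le-\frac2\eta+\frac{4(1-u)}{(1+u)^2}<0 .$$
So the set where $\Phi>2h^2$ is also an interval. The only local minimum of $E$ is its upper end, which is the largest root of Eq. (5). This root is simple, hence analytic in the parameters.

*Onset.* The dimer emerges continuously if the minimum in (S2) is attained only at $s_*$. An interior minimum instead has $\varepsilon'(s)>0$, so it describes a normalizable state below the continuum at its own momentum.

For $z<1$, write $2w=\sqrt\eta\,\mathcal R$. The value in (S2) at $s>s_*$ exceeds that at $s_*$ exactly when
$$(u+1)(\mathcal R+\zeta)>\sqrt\eta\,z^2(s+\sqrt\eta).$$
The left side has $u$-derivative above $1$, and the right side has $u$-derivative below $1/2$. The inequality thus holds for all $s>s_*$ exactly when it holds weakly at $s_*$. This means $\zeta\ge\nu z^2$, or $z\le z_-$.

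For $z\ge1$, the corresponding inequality is
$$u+1-\eta-\eta/u>\eta\,(1+s_*/s)^2 .$$
The left side increases and the right side decreases. At $s_*$ the weak inequality becomes $z(z-1)\ge4\nu(z-1+\nu)$, or $z\ge z_+$. Evaluating (S2) at $s_*$ gives Eq. (7).

### C. Counting trimers

Let $H_0$ be the free three-body Hamiltonian. Below the continuum, a bound state has the form
$$\psi_f=(H_0-E)^{-1}\big[f(\mathbf k_1)\otimes|\!\uparrow\rangle-|\!\uparrow\rangle\otimes f(\mathbf k_2)\big],$$
and the contact condition is Eq. (8). We need three properties of $L(E)$.

(i) *Lower bound.* Let $L_0$ be the STM operator without SOC, at zero total momentum and energy $-\lambda_0<0$. Proposition 3.1 of Ref. [15] states that its form is bounded above by a multiple of its diagonal part, and that
$$L_0\ge(1-\Lambda)\sqrt{(1-\nu^2)k^2+\lambda_0},\qquad \Lambda=\frac{2}{\pi\nu^2}\Big[\frac{\nu}{\sqrt{1-\nu^2}}-\arcsin\nu\Big].$$
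Here $\Lambda<1$ exactly when $\eta<\eta_E$. A spin-down spectator has no exchange term and obeys the same bound.

Choose $\lambda_0=1+|E|$. By Eq. (3), the diagonal parts of $L$ and $L_0$ differ by a bounded function. By the resolvent identity, their kernels differ in the spin basis by $O[(1+k^2+k'^2)^{-3/2}]$. This is a bounded operator, by the Schur test with weight $k^{-3/2}$. Both bounds are uniform as $E\to-\infty$. Thus $L(E)$ is self-adjoint and bounded below, and it is positive for sufficiently negative $E$.

(ii) *The spectrum at and below zero is discrete.* Split momentum space at a large radius. The outer block of $L$ is strictly positive by (i). The inner diagonal term is strictly positive because $E$ lies below the continuum. All remaining blocks are Hilbert-Schmidt.

(iii) *Monotonicity.* Differentiation gives $\partial_E\langle f,Lf\rangle=-\|\psi_f\|^2/4\pi^2<0$ for $f\neq0$.

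Each negative eigenvalue of $L(E)$ must therefore have crossed zero at a lower energy. If $L(E)$ is negative on an $n$-dimensional space, there are at least $n$ trimers below $E$. This is the Birman-Schwinger argument used in proofs of the ordinary Efimov effect [16].

### D. Low-energy limit

Let $z\le z_-$, $\mathbf Q=\mathbf K+\delta\mathbf Q$ and $u=\eta+v$. Define
$$\delta q=\nu\,\delta Q_x,\qquad \rho^2=\nu+(1-\nu)\zeta^2,\qquad Y=E_{th}-E+\nu(1-\nu)Q_\perp^2 .$$
At the band minimum $q=-\eta\zeta/2$ and $v=0$. Expanding Eq. (S1) around this point gives
$$\eta Y=v\big[\zeta\,\delta q+\tfrac14\rho^2v+O(\delta q^2+v^2)\big].$$
For $\delta q^2=O(Y)$, the root $v>0$ is that of the quadratic, up to an error $O(Y)$. Equation (3) gives
$$F-\frac1{a_c}=\frac{\delta q}{\sqrt\eta}+\frac{(1+\zeta)v}{4\sqrt\eta}+O(Y).$$
Since $\nu_x=\nu/\rho^2$, these two relations combine to
$$F-\frac1{a_c}=Z\Big[\sqrt{\nu_x(1-\nu_x)\rho^2\delta Q_x^2+Y}+t\rho\,\delta Q_x\Big]+O(Y),\qquad Z=\frac{1+\zeta}{2\rho},$$
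with $t$ as in Eq. (10).

In Eq. (8) we now set $E=2E_{th}-\delta$ and $\mathbf k-\mathbf K=(y_x/\rho,y_y,y_z)=-\delta\mathbf Q$. Then
$$Y=\delta+(1-\nu_x)y_x^2+(1-\nu^2)y_\perp^2+O(y^3).$$
For $\delta\le y^2$, the diagonal term on the lower branch becomes
$$Z\big[\sqrt{y^2-|N\mathbf y|^2+\delta}-ty_x\big]+O(y^2).$$
The exchange denominator is $y^2+y'^2+2\mathbf y\cdot N\mathbf y'+\delta$ up to cubic terms. Its prefactor, including the Jacobian, tends to $(\beta^-_{\mathbf K})^2/\rho=Z$. This establishes Eq. (9).

Take $f(\mathbf y)=y^{-2}g(\mathbf n)$ for $1<y<R$ and zero elsewhere, with $\mathbf n=\mathbf y/y$. The radial integrals follow from
$$\int_0^\infty\frac{dr}{1+r^2+2cr}=\frac{\arccos c}{\sqrt{1-c^2}} .$$
They give $T[f]=4\pi\,\mathcal T[g]\ln R+O(1)$, where
$$\mathcal T[g]=\langle Dg^2\rangle+\Big\langle\frac{gg'}{\sqrt{1-c^2}}\Big\rangle-\frac2\pi\Big\langle gg'\,\frac{\arcsin c}{\sqrt{1-c^2}}\Big\rangle\equiv\langle Dg^2\rangle+A_e-A_o. \tag{S3}$$
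Here $g'=g(\mathbf n')$, $c=\mathbf n\cdot N\mathbf n'$, and brackets denote averages over the unit vectors. Section E exhibits a $g$ with $\mathcal T[g]<0$. We can therefore fix $R$ so that $T[f]<0$.

Now consider the rescaled functions $f_j(\mathbf y)=\ell_j^{-2}f(\mathbf y/\ell_j)$, with $\ell_j=\ell_0B^{-j}$ and $B>R$. All have the same value of $T$. For sufficiently small $\ell_0$ and $\epsilon$, every $j$ with $\delta\le\epsilon\ell_j^2$ obeys
$$\langle f_j,Lf_j\rangle\le-c_1<0 .$$
The supports are disjoint, so off-diagonal elements come from exchange alone. Since $\|f_j\|_1\propto\ell_j$,
$$|\langle f_i,Lf_j\rangle|\le\frac{c_2\,\ell_i\ell_j}{\ell_i^2+\ell_j^2}\le c_2B^{-|i-j|},$$
with $c_1,c_2$ independent of $B$.

For large $B$ this matrix is diagonally dominant, hence negative definite. Its dimension is at least $\ln(\epsilon\ell_0^2/\delta)/(2\ln B)$. Section C then gives the count in Result II.

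Changing $1/a_s$ shifts $L(E)$ by a constant and moves the dimer energy continuously. This gives the last statement of Result II.

### E. Variational bound

With $x=n_x$, we choose
$$g=g_e+g_o,\qquad g_e=12x^2-3=1+8P_2(x),\qquad g_o=15x+25x^3,$$
where $P_2$ is the Legendre polynomial. Its moments are
$$\langle g^2\rangle=\frac{11483}{35},\qquad\langle x^2g^2\rangle=\frac{72689}{315},\qquad\langle xg^2\rangle=\frac{684}7 .$$
The hypotheses of Result II give $\eta\ge6.6$ and $\zeta\le0.6$. Hence $\nu^2>0.754$ and $\nu_x^2>0.899$.

*Diagonal term.* Let $r=(1-\nu_x^2)/(1-\nu^2)$ and $\tilde t=t/\sqrt{1-\nu^2}$. As $\zeta$ increases, $r$ increases and $\tilde t$ decreases. At $\zeta=0.6$,
$$r=0.36\,\frac{2\eta+0.36}{2\eta+1}\Big(\frac{\eta+1}{\eta+0.36}\Big)^2,\qquad \tilde t=\sqrt{\frac{\eta}{2\eta+1}}\Big(1.25-0.6\,\frac{\eta+1}{\eta+0.36}\Big).$$
The first expression decreases with $\eta$, and the second increases. Their values at $\eta=6.6$ give $r<0.41$ and $\tilde t>0.405$ throughout the range. The Cauchy-Schwarz inequality then yields
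$$\frac{\langle Dg^2\rangle}{\sqrt{1-\nu^2}}\le\sqrt{\langle g^2\rangle\big(\langle g^2\rangle-0.59\langle x^2g^2\rangle\big)}-0.405\langle xg^2\rangle<250.95-39.57<211.4. \tag{S4}$$

*Exchange terms.* Both kernels in (S3) are power series in $c$ with nonnegative coefficients. Moreover,
$$\langle gg'c^j\rangle=\sum_{i_1,\dots,i_j}N_{i_1i_1}\cdots N_{i_ji_j}\,\langle g\,n_{i_1}\cdots n_{i_j}\rangle^2 .$$
So $A_e$ and $A_o$ are nonnegative quadratic forms that increase with $\nu$ and $\nu_x$. By parity, they depend only on $g_e$ and $g_o$, respectively.

To bound $A_o$, lower the parameters to $\nu^2=0.754$ and $\nu_x^2=0.899$. Positivity gives $A_o(g_o,g_o)\ge A_o(2g_o-p,\,p)$ for any $p$. We take $p=30x$, so that $2g_o-p=50x^3$. The average over $\mathbf n'$ is elementary:
$$\Big\langle x'\frac{\arcsin c}{\sqrt{1-c^2}}\Big\rangle_{\mathbf n'}=\nu_x\,x\,\chi(|N\mathbf n|^2),\qquad \chi(\omega^2)=\frac{\omega-\sqrt{1-\omega^2}\,\arcsin\omega}{\omega^3}.$$
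The function $\chi$ has positive Taylor coefficients, so it is increasing and convex. Under the weight $x^4$, the mean of $|N\mathbf n|^2=0.754+0.145x^2$ is $0.754+0.145\cdot\frac57>0.926^2$. Jensen's inequality and $\chi(0.926^2)>0.6033$ give
$$A_o\ge\frac{3000}{\pi}\,\nu_x\langle x^4\chi\rangle\ge\frac{600}\pi\,(0.948)(0.6033)>109.2. \tag{S5}$$

To bound $A_e$, raise $N$ to $\sin\theta$ times the identity, where $\sin\theta\ge\nu_x$. The kernel is then diagonal in Legendre polynomials, and
$$A_e\le\frac\theta{\sin\theta}+\frac{64}5\Big[\frac{3(\theta-\sin\theta\cos\theta)}{4\sin^3\theta}-\frac{\theta}{2\sin\theta}\Big]. \tag{S6}$$

*The range $6.6\le\eta\le8$.* The condition $z\le z_-$ reads $\zeta\ge\nu(1-\zeta^2)$. Since $\nu>\sqrt3/2$, it forces $\zeta^2\ge1/3$, and hence $\nu_x\le0.96$. With $\sin\theta=0.96$, Eq. (S6) gives $A_e<1.341+2.469=3.81$. Also $\sqrt{1-\nu^2}<0.496$. Therefore
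$$\mathcal T[g]<104.9+3.81-109.2<-0.4 .$$

*The range $\eta\ge8$.* Here $\sqrt{1-\nu^2}\le\sqrt{17}/9$. With $\theta=\pi/2$, Eq. (S6) gives $A_e\le2.1\pi<6.6$. Therefore
$$\mathcal T[g]<96.9+6.6-109.2<-5 .$$
This completes the proof of Result II.

### F. Mean-field pair momentum

The mean field couples $b_{\mathbf Q-\mathbf k}$ to $a_{\mathbf k\uparrow}$ with real amplitude $\Delta$. For each $\mathbf k$ it conserves the difference between the numbers of $a$ and $b$ atoms. The sector where this difference is zero contains the empty state and two pair states. Its Hamiltonian is
$$\begin{pmatrix}0&\Delta&0\\ \Delta&X+k_x&h\\ 0&h&X-k_x\end{pmatrix},\qquad X=k^2-2\nu\,\mathbf Q\cdot\mathbf k+\nu Q^2-\mu,$$
with $\mu=\mu_a+\mu_b$. We denote the lowest eigenvalue by $-e(X,k_x)$ and define, per unit volume,
$$\Omega_0=-\int\frac{d^3k}{(2\pi)^3}\,e-\frac{\Delta^2}U,\qquad \frac1U=\frac1{4\pi a_s}-\int\frac{d^3k}{(2\pi)^3}\frac1{k^2}.$$
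Shifting the center of the cutoff sphere does not change the limit, because $e=\Delta^2/k^2+O(k^{-3})$.

The full potential $\Omega$ minimizes over all sectors, so $\Omega\le\Omega_0$. At large $k$ the balanced sector is lowest, and the lowest sector can change only where a quasiparticle energy vanishes. Thus $\Omega=\Omega_0$ for a gapped state. A gapped global minimum of $\Omega$ is consequently also a global minimum of $\Omega_0$.

Let $\Delta\neq0$. In terms of $\mathbf p=\mathbf k-\nu\mathbf Q$, we have $X=p^2+\nu(1-\nu)Q^2-\mu$. Since $e$ strictly decreases with $X$, the minimum has $Q_\perp=0$. The Hellmann-Feynman theorem at fixed $\mathbf p$ gives
$$\partial_{Q_x}\Omega_0=2\nu(1-\nu)Q_x(n_\uparrow+n_\downarrow)+\nu(n_\uparrow-n_\downarrow).$$
Setting this to zero proves Eq. (11). Both densities are positive for $h>0$, so $|Q_x|<k_0/2$.

It remains to fix the sign. With $W=\sqrt{h^2+k_x^2}$, the number $e$ is the unique root with $e+X>W$ of
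$$e=\Delta^2\,\frac{e+X-k_x}{(e+X)^2-W^2}.$$
The right side decreases with $e$. At fixed $|k_x|$, it is larger when $k_x$ is negative. Hence
$$\delta e(X,k)\equiv e(X,-k)-e(X,k)>0\qquad\text{for all real }X\text{ and all }k>0 .$$

For $Q_x>0$, combine the contributions of $\pm k_x$ to $\Omega_0(Q_x)-\Omega_0(-Q_x)$. The resulting integrand is $O(k^{-4})$, so it is absolutely integrable. The transverse integral is $\pi\int dk_\perp^2$, and $k_\perp^2$ only shifts $X$. This integral therefore telescopes:
$$\Omega_0(Q_x)-\Omega_0(-Q_x)=\frac1{8\pi^2}\int_0^\infty dk\int_{X_-}^{X_+}dX\;\delta e(X,k)>0,$$
where $X_\pm=k^2+\nu Q_x^2-\mu\pm2\nu Q_xk$. This excludes $Q_x>0$.

Dividing by $2Q_x$ and letting $Q_x\to0$ gives
$$\partial_{Q_x}\Omega_0\big|_{Q_x=0}=\frac{\nu}{4\pi^2}\int_0^\infty k\,\delta e(k^2-\mu,k)\,dk>0 .$$
This excludes $Q_x=0$ and completes the proof of Result III.
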